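\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\w{\wedge}
\begin{document}

\begin{center}
{\large On All the Simplest Hamiltonian Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all polynomial Hamiltonians on a quadric whose generic motion is
meromorphic in time. On the real sphere they are just the polynomials in a
quadratic function. On the other quadrics there are, up to explicit canonical
transformations, exactly three more families, of degrees 3, 4 and 6.
\end{abstract}

The rigid body and the pendulum are solvable for a common reason, explained by
\v Severa \cite{S}. The evolution field of a quadratic Hamiltonian on a quadric
stays finite on the whole complex projective energy level, so the motion is
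elliptic, exponential or rational in time. Here we allow the Hamiltonian to
have any degree and determine exactly when such a solution exists. The method
is again to look at infinity rather than to integrate.

Let the phase space be an irreducible quadric $F=0$ in affine 3-space, with
evolution field $v=\nabla F\times\nabla H$. Call a non-constant Hamiltonian $H$
\emph{simple} if infinitely many of its energy levels carry a non-constant
motion whose coordinates are meromorphic on the whole plane of complex time.
Quadratic Hamiltonians are simple by \cite{S}. If $G$ is simple, so is
$\Phi(G)$ for any non-constant polynomial $\Phi$, since $\Phi$ only rescales
the time on each level. For the Euler equations nothing else can happen.

\begin{theorem}
A non-constant real polynomial on the sphere $M_1^2+M_2^2+M_3^2=1$ is simple if
and only if it coincides there with $\Phi(G)$, where $\Phi$ and $G$ are real
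polynomials and $\deg G\le2$.
\end{theorem}

No finite number of levels would suffice in the definition: for any polynomial
$R$, the Hamiltonians $G$ and $G+R\prod_i(G-h_i)^2$ have the same motions on
the curves $G=h_i$.

To treat all quadrics at once we use canonical coordinates $x,p$. Up to a
complex affine transformation, an irreducible quadric is one of the following.
\begin{equation}\label{quad}
\begin{array}{lll}
\text{sphere, or cone if }\mu=0: & uw=z^2-\mu z, & (u,w,z)=(p,\ x^2p-\mu x,\ xp),\\
\text{cylinder:} & uw=1, & (u,w,z)=(x,\ 1/x,\ xp),\\
\text{paraboloid:} & uw=z, & (u,w,z)=(x,\ p,\ xp),\\
\text{parabolic cylinder:} & w=u^2, & (u,w,z)=(x,\ x^2,\ p).
\end{array}
\end{equation}
In each case the symplectic form $du\w dz/F_w$ is a constant multiple of
$\omega=dp\w dx$, and a polynomial on the quadric becomes a polynomial in $p$
with coefficients rational in $x$. We shall classify the simple Hamiltonians in
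this larger ring $\C(x)[p]$, using three canonical \emph{moves}:
\begin{itemize}
\item a \emph{M\"obius transformation} $x\mapsto\tilde x(x)$,
$p\mapsto p/\tilde x'(x)$;
\item a \emph{shift} $p\mapsto p+q(x)$, with $q$ rational;
\item the \emph{exchange} $(x,p)\mapsto(p,-x)$, allowed only when the
Hamiltonian is polynomial in both variables.
\end{itemize}

Besides the quadratic Hamiltonians we need three families. Let
\begin{equation}\label{list}
(m;d_1,d_2,d_3)=(3;1,1,1),\quad(4;2,1,1)\quad\text{or}\quad(6;3,2,1),
\end{equation}
and let $e_1,e_2,e_3\in\C$ be distinct. Call
\begin{equation}\label{exc}
G=\frac{P(x,y)}{\prod_j(x-e_j)^{d_j}},\qquad y=p\prod_j(x-e_j),
\end{equation}
\emph{exceptional} if $P$ is a polynomial of total degree $m$, containing $y^m$
with coefficient 1, and if for each $j$ it lies in the ideal
$(x-e_j,f_j(y))^{d_j}$ for some monic polynomial $f_j$ of degree $m/d_j$. The
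last condition is empty when $d_j=1$.

\begin{theorem}
Let $H\in\C(x)[p]$ depend on $p$. Then $H$ is simple if and only if
$H=\Phi(G)$, where $\Phi$ is a polynomial and a finite chain of moves takes $G$
either to a function of degree at most 2 on one of the quadrics \eqref{quad},
or to an exceptional Hamiltonian. The chain can be chosen so that every
exchange lowers the degree in $p$.
\end{theorem}

(If $H$ does not depend on $p$, then $x$ is constant and $p$ is linear in
time.) All three exceptional families occur on a real quadric. Take
\begin{equation}\label{ex}
G=x^\alpha(x-1)^\beta p^m-x,\qquad(m,\alpha,\beta)=(3,2,2),\ (4,2,3),\ (6,3,4).
\end{equation}
This is \eqref{exc} with the points $e_j$ moved to $0,1,\infty$ and with
$P=y^m-x^{d_1+1}(x-1)^{d_2}$. The hyperboloid $uw=z^2-z$ is covered by the
charts $(x,p)$ and $(s,w)$, $s=1/x$. In the second one
$G=((1-s)^\beta(1+sw)^m-1)/s$, so $G$ is a polynomial on the hyperboloid. Thus
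Theorem 1 fails when the signature is changed. There are, however, two more
situations in which no exchange is needed.

\begin{theorem}
{\rm(a)} Let $H$ be a simple polynomial on the complex sphere whose generic
level has at least three distinct points at infinity. Then $H=\Phi(G)$ with $G$
of degree $2$, $3$, $4$ or $6$. In the last three cases a M\"obius
transformation and a shift make $G$ exceptional.

{\rm(b)} Let $H$ be a real polynomial on the cylinder
$(\cos\theta,\sin\theta,z)$, of positive degree in $z$, whose leading
coefficient in $z$ vanishes for no real $\theta$. Then $H$ is simple if and
only if $H=\Phi(az^2+bz+c)$, where $a,b,c$ are trigonometric polynomials and
both $a$ and $b^2-4ac$ have degree at most 2.
\end{theorem}

Several ingredients are old. The numbers $2,3,4,6$ are those of the binomial
equations of Briot and Bouquet \cite{BB}, to which \eqref{ex} leads. The
elliptic pencils behind \eqref{exc} were obtained by Argyres, Chalykh and L\"u
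\cite{ACL} from the crystallographic Calogero--Moser systems of \cite{EFMV},
and their surfaces belong to Sakai's list \cite{Sa}. Lowering the degree by
shifts and exchanges is the classical counterpart of the algorithm of Katz and
Arinkin \cite{K,A}; Rains \cite{R} developed such reductions for curves on
anticanonical rational surfaces, including elliptic pencils.

As for earlier classifications, Guillot and Rebelo \cite{GR,G} show that a field
with single-valued solutions is birationally holomorphic or preserves a
fibration, which does not single out any Hamiltonians. Dell'Atti and Kecker
\cite{DK} list polynomial Hamiltonians on the plane with meromorphic solutions.
They allow dependence on time, which we do not, but they assume that the Newton
polygon has one interior lattice point, and their degrees are at most 7. What is
new here, to our knowledge, is the completeness of the list with no assumption
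on the degree, the Newton polygon or the genus, and the rigidity in Theorems 1
and 3.

The exchanges in Theorem 2 cannot be traded for a bound on the degree modulo
polynomial automorphisms. Take a generic quadratic function on $uw=z^2-z$ and
compose it with
\[
(u,w,z)\mapsto(u+(2z-1)w^{k-1}+w^{2k-1},\ w,\ z+w^k),\qquad k\ge2,
\]
which preserves $F$ and the volume. The result has degree $4k-2$ on the line
$u=0$, $z=1$, and the complement of this line is the $(x,p)$-plane. We get a
polynomial on the plane, solved in elliptic functions, whose generic level has
at least $4k-2$ punctures. Its degree is therefore at least $4k-2$ in every
system of polynomial coordinates.

\medskip
We now translate the problem into projective geometry. By Stein factorization
and L\"uroth's theorem, $H=\Phi(G)$ with $\Phi$ and $G$ rational and the generic
level of $G$ irreducible. On a generic line $x=\text{const}$ the only pole of
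$H$ is $p=\infty$. Hence $\Phi$ has only one pole, which we place at infinity.
Then $\Phi$ is a polynomial, $G\in\C(x)[p]$, and $G$ is unique up to
$G\mapsto c_1G+c_0$. If $H$ is a polynomial on a quadric, so is $G$, being
integral over a normal ring. If $H$ is moreover real, the span of $1$ and $G$ is
stable under conjugation, so $G$ and $\Phi$ can be taken real. Clearly $H$ is
simple if and only if $G$ is. From now on we work with $G$, and $m\ge1$ is its
degree in $p$.

Let $Y$ be a smooth projective surface, birational to the $(x,p)$-plane, on
which both $x$ and $G$ are morphisms to $\PP^1$. The curve $p=\infty$ is a
section $\Sigma$ of the ruling $x$. Let $K$ be the divisor of $\omega$ and $B$
the divisor of poles of $G$. The coefficient of $\Sigma$ is $-2$ in $K$ and $m$
in $B$. All other components of $K$ and $B$ lie in fibres of $x$. Being
connected, $B$ is thus supported on a tree of smooth rational curves. Call $Y$
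\emph{admissible} if no component of $B$, except possibly $\Sigma$, is a
$(-1)$-curve. This can always be achieved by contractions. Call a curve
\emph{horizontal} if $G$ is not constant on it.

We use two standard facts \cite[III.8, V.7]{BHPV}. The first is Zariski's lemma:
the intersection form on the components of a connected fibre is negative
semidefinite, and its kernel is spanned by the fibre. The second is that in a
fibration of genus one a simply connected fibre is not multiple, that is, its
multiplicities have no common divisor. This applies to $B$ whenever the levels
of $G$ have genus one.

The first lemma is a form of a classical criterion for vector fields on curves
(see \cite[\S2.1]{G}). It shows in particular that the moves preserve
simplicity.

\begin{lemma}
$G$ is simple if and only if $\omega$ vanishes on no horizontal curve. In that
case either the generic level has genus one and $\omega$ has no horizontal
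poles, or it has genus zero and meets the poles of $\omega$ in one or two
points.
\end{lemma}

\begin{proof}
For all but finitely many $h$, the level $C=\{G=h\}\subset Y$ is smooth and
connected and meets the support of $K$ transversally at smooth points. The time
form $\tau$ on $C$, defined by $\tau(v)=1$, is up to sign the residue of
$\omega/(G-h)$. So its divisor is $K|_C$, of degree $2g-2$. If $\tau$ has no
zeros, $v$ is holomorphic on the compact curve $C$ and the motions are
meromorphic. The second assertion then follows by counting the degree.

Conversely, a non-constant meromorphic motion is a holomorphic map
$\phi:\C\to C$ with $\phi^*\tau=dt$. It omits all zeros and poles of $\tau$. If
$\tau$ has a zero, Picard's theorem forces $C$ to be rational and $\tau$ to have
just one zero and one pole. Then $\tau=d(s^k)$ for a coordinate $s$ and some
$k\ge2$. But $s^k=t+\text{const}$ has no meromorphic solution.
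\end{proof}

For $e\in\PP^1$, exactly one component $D_e$ of the fibre $x=e$ meets $\Sigma$,
and it has multiplicity one in that fibre. Let $-k_e$ be its coefficient in $K$
and $d_e$ its coefficient in $B$.

\begin{lemma}
Let $G$ be simple and $Y$ admissible. Then
\begin{itemize}
\item[\rm(a)] $\omega$ has a pole on every component of $B$;
\item[\rm(b)] all $k_e\ge0$, and $\Sigma^2=2-\sum_ek_e$;
\item[\rm(c)] if $m\ge3$, then $\Sigma^2=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $T$ be one of the connected branches left when $\Sigma$ is deleted from
the tree. By Zariski's lemma it is negative definite. Each component $D$ of $T$
has $D^2\le-2$, so $K\cdot D\ge0$. Let $K_T$ be the part of $K$ supported on
$T$. Any other component of $K$ meeting $T$ is $\Sigma$ or is horizontal, so by
Lemma 1 its coefficient is negative. Therefore $K_T\cdot D\ge0$ for all
$D\subset T$, with strict inequality if $D$ meets $\Sigma$.

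Write $K_T=K_+-K_-$, with $K_\pm$ effective and without common components. Then
$K_+^2\ge K_+\cdot K_-\ge0$, so $K_+=0$, and $K_-\ne0$. If $K_-$ missed a
component of $T$, it would miss one that meets it, and there $K_T\cdot D<0$.
So $K_-$ contains all of $T$.

(b) The curve $D_e$ meets $B$, so it lies in $B$ or is horizontal. In both cases
$k_e\ge0$. The adjunction formula reads
$-2=\Sigma^2+K\cdot\Sigma=-\Sigma^2-\sum k_e$.

(c) Suppose $\Sigma^2\ne-1$. If $B=m\Sigma$, then $\Sigma^2=0$ and
$2g-2=K\cdot B=-2m$, so $m=1$. Otherwise every component $D$ of $B$ has
$D^2\le-2$ and $K\cdot D\ge0$. As $K\cdot B=2g-2\le0$, we get $g=1$ and
$K\cdot D=0$ for all such $D$. By Lemma 1, $K$ has no horizontal part. By
Zariski's lemma its part supported on $B$ is then proportional to $B$, and so
equals $-\frac2mB$. Since $B$ is not multiple, $m$ divides 2.
\end{proof}

This already settles the rigid body.

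\begin{proof}[Proof of Theorem 1]
The projective closure of the complex sphere is $\PP^1\times\PP^1$, and $x$ is
one of the projections. The curve $\Sigma$ is the conic at infinity, of
self-intersection 2. The order $m$ of the pole of $G$ along it is the least
degree of a polynomial representing $G$.

Blow up the points where $G$ is undefined until none is left. The resulting $Y$
is admissible: if $G$ were constant on an exceptional $(-1)$-curve, it would
have been defined at the point blown up. On $Y$ we have $\Sigma^2=2-N$, where
$N$ is the number of blow-ups centred on $\Sigma$ or its strict transforms. By
Lemma 2(c),
\begin{equation}\label{three}
G\text{ simple and }m\ge3\quad\Longrightarrow\quad N=3.
\end{equation}
But the conic at infinity of the real sphere has no real point. If $G$ is real,
the blow-ups come in conjugate pairs and $N$ is even. Hence $m\le2$. The
converse is the result of \cite{S}.
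\end{proof}

When $\Sigma^2=-1$ we can contract $\Sigma$, and the problem becomes one about
lines in a plane.

\begin{lemma}
Let $G$ be simple, $Y$ admissible and $m\ge3$. If three of the $k_e$ are
non-zero, a M\"obius transformation and a shift make $G$ exceptional, up to a
constant factor. Otherwise they make it a polynomial in $x$ and $p$ of degree
less than $m$ in $x$.
\end{lemma}

\begin{proof}
A reducible fibre of $x$ has intersection $-2$ with $K$, so its $(-1)$-curves
have total multiplicity at least 2, and one of them is not $D_e$. We can
therefore contract every fibre onto $D_e$ without touching $\Sigma$. Then we
contract $\Sigma$ to a point $O$. We get a morphism $Y\to\PP^2$ under which the
preimage of $O$ is $\Sigma$ and the $D_e$ become the lines $L_e$ through $O$.

In this plane the divisor of $\omega$ is $-\sum k_eL_e$, with $\sum k_e=3$, and
the divisor of poles of $G$ is $\sum d_eL_e$. A generic level misses $O$ and
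meets a generic $L_e$ in $m$ points. So it has degree $m$, and $\sum d_e=m$.

By a M\"obius transformation we may make any $L_e$ the line at infinity.
Complete $x$ to affine coordinates $x,y$. After rescaling $y$ and $G$,
\[
\omega=\frac{dy\w dx}{\pi(x)},\qquad\pi=\prod_{e\ne\infty}(x-e)^{k_e},\qquad
G=\frac{P(x,y)}{\prod_{e\ne\infty}(x-e)^{d_e}},
\]
where $P=y^m+\cdots$ has total degree $m$. Since $d(y/\pi-p)\w dx=0$, a shift
gives $p=y/\pi$.

If $d_e>0$ then $k_e>0$, by Lemma 2(a). The converse also holds. For if
$d_e=0$, then $G$ has degree $m\ge3$ on $L_e$, and by Lemma 1 this line is not a
pole of $\omega$.

Next we claim that if $e\ne\infty$, $k_e=1$ and $d=d_e$, there is a monic
polynomial $f$ with
\begin{equation}\label{ideal}
P(e,y)=f(y)^d,\qquad P\in(x-e,f(y))^d.
\end{equation}
Take a zero of $P$ on $L_e$ and move it to the origin. There $G$ is undefined.
Blow it up and use the coordinates $x_1=x/y$ and $y$. If $G$ is undefined at
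$x_1=y=0$, blow up again, and so on. All these blow-ups are dominated by $Y$, so
after $r$ steps $G$ is defined at the origin of the coordinates $x_r=x/y^r$ and
$y$. Up to invertible factors,
\[
\omega=\frac{dy\w dx_r}{x_r},\qquad G=\frac{P(x_ry^r,y)}{x_r^d\,y^{rd}}.
\]
The form $\omega$ has no pole on $y=0$, so by Lemma 2(a) neither has $G$. Thus
$y^{rd}$ divides $P(x_ry^r,y)$, which means that $P\in(x,y^r)^d$. The quotient
is not divisible by $x_r$. It cannot vanish at the origin, since $G$ is defined
there. So $P(0,y)$ vanishes to order exactly $rd$. Doing this at every zero of
$P$ on $L_e$ proves \eqref{ideal}.

There are three possibilities for the non-zero $k_e$.

If they are $(3)$, put the triple line at infinity. Then $G=P(x,p)$. A shift
$p\mapsto p+\lambda x$, with $\lambda$ a root of the leading form of $P$,
removes the term $x^m$.

If they are $(2,1)$, put the double line at infinity and the other at $x=0$.
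Then $G=P/x^d$ with $d\ge1$. Take a root $\lambda$ of $f$ and shift $p$ so that
$y=\lambda+xp$. By \eqref{ideal}, $G=P(x,\lambda+xp)/x^d$ is a polynomial, of
degree at most $m-d$ in $x$.

If they are $(1,1,1)$, put the lines at finite points $e_j$ and write $d_j$ for
$d_{e_j}$. By \eqref{ideal}, the numbers $n_j=m/d_j$ are integers, and
$\sum d_j=m$ becomes
\[
\frac1{n_1}+\frac1{n_2}+\frac1{n_3}=1.
\]
So the $n_j$ are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Away from $O$ the polar
divisor of $\omega$ is smooth and reduced, so blow-ups there create no new
poles. The only poles of $\omega$ on $Y$ are therefore $\Sigma$ and the three
$D_{e_j}$. None is horizontal, so $g=1$ by Lemma 1, and
$B=m\Sigma+\sum d_jD_{e_j}$ by Lemma 2(a). Since $B$ is not multiple, the $d_j$
have no common divisor. This gives \eqref{list}, and $G$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $G$ be simple. As long as $m\ge3$, Lemma 3 either makes $G$ exceptional or
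allows an exchange which lowers $m$. The new degree is not zero, as the generic
level is irreducible. It remains to consider $G=ap^2+bp+c$. Put
$\Delta=b^2-4ac$. On the level $G=h$,
\begin{equation}\label{quartic}
\dot x^2=\Delta(x)+4h\,a(x).
\end{equation}
For generic $h$ the field $v$ is holomorphic on the complete level. So $\dot x$
is finite where $x$ is finite, and $\dot x/x^2$ is finite where $x=\infty$.
Hence $a$ and $\Delta$ are polynomials of degree at most 4. Conversely, this
condition makes $G$ simple, since \eqref{quartic} is then solved in elliptic
functions or their degenerations, and $p$ is rational in $x$ and $\dot x$.

If $a=0$, then $b$ is a polynomial of degree at most 2 and a shift removes $c$,
leaving a linear function on the cone. If $a\ne0$, shifts preserve $a$ and
$\Delta$ and allow us to choose $b$ freely. M\"obius transformations act on $a$
as on a binary quartic. Send a root of the highest multiplicity to infinity, and
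a second double root, if there is one, to $0$. Then $a$ is a constant, or a
constant times $x^2$, or has simple roots and degree 1, 2 or 3.

In the first two cases take $b=0$. Then $G=ap^2-\Delta/4a$ is quadratic on the
parabolic cylinder or on the cylinder, respectively.

In the last case choose a polynomial $b$ of degree at most 2 with $b^2=\Delta$
at the roots of $a$. If $\deg a\le2$, require also $\deg(b^2-\Delta)\le3$. These
are at most three interpolation conditions, and they make $c=(b^2-\Delta)/4a$ a
polynomial. If $\deg a\le2$, then $\deg c\le2$ and $G$ is quadratic on the
paraboloid. If $\deg a=3$, then $\deg c\le1$. Write $a_i,b_i,c_i$ for the
coefficients of $x^i$, and let $\mu$ be a root of $a_3\mu^2+b_2\mu+c_1$. On the
first quadric of \eqref{quad}, the function $G-a_3zw-(b_2+\mu a_3)w$ is then a
polynomial of degree at most 2 in $u$ and $z$. This proves necessity.

For sufficiency, only the exceptional $G$ is left. Consider a generic level in
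the projective plane of $x,y$. It misses the common point of the three lines
$x=e_j$. Off these lines $\omega$ is symplectic and $G$ is regular, so $v$ is
finite and non-zero on the level.

Near the line $x=e_j$ put $\xi=f_j(y)/(x-e_j)$. By assumption,
$P/(x-e_j)^{d_j}$ is a polynomial of degree $d_j$ in $\xi$, with coefficients in
$\C[x,y]$. Its leading coefficient equals 1 on the line, because $P(e_j,y)$ and
$f_j^{d_j}$ are monic of the same degree. Hence $\xi$ stays bounded on every
branch of the level through the line. Such a branch therefore lies, together
with its centre, on the affine surface
\[
(x-e_j)\,\xi=f_j(y).
\]
This surface has finitely many singular points. Near $x=e_j$ the function $G$ is
regular on it, and $\omega$ is symplectic on its smooth part. So for a generic
level $v$ is finite and non-zero at these points as well. The complete level is
thus an elliptic curve, and the flow acts on it by translations.
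\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) Use the surface $Y$ from the proof of Theorem 1. The points at infinity of a
generic level are the points of the conic where $G$ is undefined. There are at
most $2m$ of them, so $m\ge2$. If $m\ge3$, then by \eqref{three} there are
exactly three, and $\Sigma$ is blown up once at each. The three exceptional
curves meet $\Sigma$, and $\omega$ has simple poles on them. So we are in the
first case of Lemma 3.

(b) Put $x=e^{i\theta}$, $z=ixp$, and start from $\PP^1\times\PP^1$ with
coordinates $x,z$, where $\Sigma^2=0$. The leading coefficient of $G$ has no
zero on $|x|=1$. So the blow-ups and contractions leading to an admissible $Y$
take place over $|x|\ne1$. They can be done symmetrically under the conjugation
$(x,z)\mapsto(1/\bar x,\bar z)$, and then $\Sigma^2$ is even. If $G$ is simple,
Lemma 2(c) gives $m\le2$. The condition found after \eqref{quartic} now says
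that $x^2a$ and $x^2(b^2-4ac)$ are polynomials in $x$ of degree at most 4.
\end{proof}

\medskip
So far we have looked only at generic levels. When these are elliptic, the
special levels are no worse than for the pendulum, and their number is bounded
independently of the degree.

\begin{theorem}
Let $G$ be a simple polynomial on a quadric, with irreducible generic level of
genus one. Then all its motions are meromorphic. They are elliptic except on at
most ten levels, where they are rational functions of $t$ or of an exponential
$e^{\lambda t}$.
\end{theorem}

\begin{proof}
Contract $(-1)$-curves in the fibres of $G$ until none is left. This gives a
rational elliptic surface $X$, with fibres $X_h$. The divisor $K_X$ of $\omega$
has no horizontal part and is orthogonal to all components of fibres. So
$K_X=\sum\kappa_hX_h$ with rational $\kappa_h$.

Blowing up a point where $\omega$ has no pole produces a curve on which it
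vanishes. Since $\omega$ has a pole on $\Sigma$, we get $\kappa_\infty<0$, and
even $\kappa_\infty\le-1$ because $X_\infty$ is not multiple. Every finite level
contains a curve of the $(x,p)$-plane, on which $\omega$ does not vanish, so the
other $\kappa_h$ are at most 0. The surface $X$ is rational with $K_X^2=0$, so
it contains a $(-1)$-curve $E$. From $-1=K_X\cdot E=(X_\infty\cdot E)\sum\kappa_h$
we conclude that $E$ is a section and
\begin{equation}\label{anti}
K_X=-X_\infty.
\end{equation}
Thus $\omega$ is symplectic on $X\setminus X_\infty$. The field $v$ is
holomorphic there and tangent to compact curves, so it is complete.

The rational map from the smooth part of the quadric to $X\setminus X_\infty$ is
defined everywhere. Otherwise the last blow-up needed to resolve it would give a
curve of $X$ on which $\omega$ vanishes. Being birational and symplectic, the
map is an open embedding. So all motions are meromorphic. (The vertex of the
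cone is at rest.)

The Euler number of $X$ is 12. The simply connected fibre $X_\infty$ contributes
at least 2, and every other singular fibre at least 1. So at most ten finite
fibres are singular. Their components are rational, and on the normalization of
each the flow is trivial, or $s\mapsto s+t$, or $s\mapsto e^{\lambda t}s$.
\end{proof}

Finally, \eqref{anti} shows that no family in Theorem 2 is superfluous. Its
proof applies to any simple $G\in\C(x)[p]$ with irreducible generic level of
genus one. This includes the exceptional $G$, which have a pole of order
$d_3=1$ and so are not composite. By \eqref{anti}, the form $\omega/G$ is
symplectic near $X_\infty$, and it vanishes on every curve obtained by blowing
up there. So the components of $X_\infty$ are exactly the curves on which
$\omega$ and $G$ have poles of the same order.

For a quadratic $G$ one of them is $\Sigma$, of multiplicity 2. For an
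exceptional $G$ they are the lines with $d_j=1$, so $X_\infty$ is reduced and
has three, two or one components (Kodaira's types IV, III, II). Hence no
birational transformation turns a cubic, quartic or sextic exceptional
Hamiltonian into a quadratic one, or into a member of another exceptional
family.

\end{document}
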